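# Energy-lowering spin dynamics: the sharp cluster condition, and fixation from every initial state

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Santis and Newman proved that in a translation-invariant zero-temperature dynamics on $\mathbb Z^d$ with $q$ spin values, each site makes finitely many energy-lowering flips, provided the clusters of strong bonds have an exponential tail of rate above $(2d+1)\ln q$. We lower this rate to $\ln q$ and show, for $d\ge2$, that it cannot be lowered below $\ln q-\frac1{2d}\ln\frac q{q-1}$. The result follows from a bound for interactions of arbitrary range whose dependence on cluster size is optimal. For finitely dependent disorder with rare ties we remove translation invariance altogether. In particular, for the Ising model with i.i.d. continuous couplings, the supremum over all initial states and all update orders of the number of flips at a site has finite moments of every order.

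## 1. Introduction

### Setting

Spins take values in $Q=\{0,\dots,q-1\}$, where $q\ge2$. A *flip* changes one spin. The *drop* of a function at a flip is its value before the flip minus its value after. We write $D$ for the drop of the energy. A flip is *admissible* if $D\ge0$ and *lowering* if $D>0$. Put $\operatorname{osc}f=\sup f-\inf f$.

A *nearest-neighbour Hamiltonian* on a graph is a formal sum $H=\sum_yV_y$, where $V_y$ depends on the spins in the star $\operatorname{St}(y)$ consisting of $y$ and its neighbours. For $x\sim y$, let $K_{x,y}$ be the largest change of $V_y$ that a flip at $x$ can cause. The edge $xy$ is *$K$-strong* if $\max(K_{x,y},K_{y,x})>K$. Let $C_x^K$ be the cluster of $x$ formed by $K$-strong edges. The Ising model, with spins $s_x=\pm1$, has
$$V_x=-h_xs_x-\tfrac12\sum_{y\sim x}J_{xy}s_xs_y,\qquad K_{x,y}=|J_{xy}|.$$

A *descent* is a process $(S^t)_{t\ge0}$ in which all flips are admissible, no two flips are simultaneous, and the number $N_x(t)$ of flips at $x$ in $(0,t]$ is finite for all $x,t$. On $\mathbb Z^d$ it is *invariant* if its joint law with the random Hamiltonian is translation invariant. These are hypotheses 1–3 of [DN]. No Markov property is assumed.

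### Previous results

Nanda, Newman and Stein [NNS] treated zero-temperature Glauber dynamics with i.i.d. initial spins and i.i.d. couplings of finite mean. They proved that each site has finitely many lowering flips.

De Santis and Newman [DN, Theorem 1] removed the moment condition. They deduced this from their main theorem [DN, Theorem 2 and Remark 1.6]. It gives the same conclusion for invariant descents if either $\mathbb E\max|V_0|<\infty$, or
$$\mathbb P(|C_0^K|>n)=O(e^{-\lambda n})\quad\text{for large $K$, with }\lambda>(2d+1)\ln q. \tag{1}$$
They left open the extension of their percolation method to infinite range [DN, Remark 1.5]. I know of no later weakening of (1), and of no lower bound on the rate needed. Recent work [D] still cites [DN] for fixation under continuous disorder.

Bounds valid for every initial state are known for majority dynamics, that is, for unit couplings and odd degrees. Building on Moran [M] and Ginosar and Holzman [GH], Tamuz and Tessler [TT] bounded the number of flips at a site on bounded-degree graphs of sufficiently slow growth. Their argument uses bounded couplings and drops that are bounded away from zero. Both properties fail for Gaussian couplings, for example.

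### New results for invariant dynamics

**Theorem 1.** Consider an invariant descent for a nearest-neighbour Hamiltonian on $\mathbb Z^d$, with $\mathbb EN_0(t)<\infty$ for all $t$. Suppose that for one value of $K$ the clusters are finite and
$$\mathbb E\big[\,q^{|C_0^K|}/|C_0^K|\,\big]<\infty .$$
Then almost surely every site has finitely many lowering flips. In particular, $\lambda>\ln q$ suffices in (1).

The condition $\mathbb EN_0(t)<\infty$ holds whenever flip rates are bounded. It is not listed in [DN], but integrability is used implicitly in equation (14) there. Proposition 7(b) shows that without some such condition [DN, Theorem 2] is false. This does not affect [DN, Theorem 1].

Theorem 1 follows from an inequality for arbitrary range. Let $\mathcal C$ be a random partition of $\mathbb Z^d$ into finite sets, and let $C_x$ be the part containing $x$. Consider
$$H=\sum_{C\in\mathcal C}U_C+\sum_{A\text{ finite}}\Phi_A, \tag{2}$$
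where $U_C$ and $\Phi_A$ depend only on the spins in $C$ and $A$ respectively. Assume that $b_x=\sum_{A\ni x}\operatorname{osc}\Phi_A$ is finite, and put $b_C=\max_{x\in C}b_x$.

**Theorem 2.** Let $S$ be a descent for (2) such that $(\mathcal C,U,\Phi,S)$ has a translation-invariant law and $\mathbb E[b_0N_0(t)]<\infty$ for all $t$. Then
$$\mathbb E\sum_{\text{flips at }0}\min(D,1)\le \mathbb E\,\frac{\min\{\operatorname{osc}U_{C_0},\,(1+b_{C_0})q^{|C_0|}\}}{|C_0|}+\mathbb E\sum_{A\ni0}\frac{\operatorname{osc}\Phi_A}{|A|}. \tag{3}$$

For bounded flip rates, the choice $U=0$ recovers the finite-mean case of [DN]. The next corollary treats infinite range, assuming only that the local fields converge absolutely.

**Corollary 3.** Let $H=-\sum_xh_xs_x-\sum_{\{x,y\}}J_{xy}s_xs_y$, where the second sum runs over all pairs in $\mathbb Z^d$. Suppose the $J_{xy}$ are independent and $\sum_y|J_{0y}|<\infty$ almost surely. Consider an invariant descent with $\mathbb E[N_0(t)\mid H]\le c_t$ for finite constants $c_t$. Then the sum of all drops at each site is almost surely finite.

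These cluster conditions are sharp in the following senses.

**Theorem 4.** Let $d\ge2$, $q\ge2$, and
$$\lambda_*=\ln q-\frac1{2d}\ln\frac q{q-1}.$$
In each case below there are a Hamiltonian and an invariant descent, with $\mathbb EN_0(t)<\infty$ for all $t$, such that a positive density of sites have infinitely many flips of drop $2$.

**(a)** $H$ is nearest-neighbour, and $\mathbb P(|C_0^K|>n)=O(ne^{-\lambda_*n})$ for every $K\ge1$.

**(b)** $H$ has the form (2), with $b_x\le2$ and $\mathbb Ef(|C_0|)<\infty$. Here $f\ge0$ is any prescribed function with $\liminf_n nf(n)q^{-n}=0$.

Thus the critical rate in (1) lies in $[\lambda_*,\ln q]$. The length of this interval tends to zero as $d\to\infty$ or $q\to\infty$, so $\ln q$ is the best dimension-free rate. For $q=2$ and $d=3$, the sufficient rate falls from $4.85$ to $0.693$, and $\lambda_*\approx0.578$. By (b), the weight $q^{|C|}/|C|$ in (3) has the optimal order.

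### New results for all initial states

Now let $G$ be any connected graph, finite or infinite, with degrees at most $\Delta$, where $\Delta\ge2$. For a nearest-neighbour Hamiltonian define
$$N_x^*=\sup\ \#\{\text{lowering flips at }x\}.$$
The supremum is over all initial configurations and all finite sequences of admissible flips. Thus $N_x^*$ depends only on the disorder.

Call a flip *idle* if it changes no $V_y$. Given $0<\varepsilon\le K$, call $x$ *bad* if it touches a $K$-strong edge, or if some non-idle flip at $x$, in some configuration, has $|D|<\varepsilon$. Other sites are *good*. Put
$$\pi(\varepsilon,K)=\sup_x\mathbb P(x\text{ is bad}).$$
The disorder is *$R$-dependent* if subfamilies of $(V_y)$ indexed by sets at distance greater than $R$ are independent.

**Theorem 5.** There is $\kappa=\kappa(q,\Delta,R)$ with the following property. If the disorder is $R$-dependent, $m\ge1$, and $\pi(\varepsilon,K)\le e^{-\kappa m}$, then for every $x$
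$$\big(\mathbb E[(N_x^*)^m]\big)^{1/m}\le\frac{\kappa K}{\varepsilon}\sum_y\exp\Big(-\frac{\varepsilon\,\operatorname{dist}(x,y)}{8\Delta K}\Big). \tag{4}$$

**Corollary 6.**

**(a)** Let $G$ be $\mathbb Z^d$, or any infinite connected bounded-degree graph of subexponential growth. Take Ising couplings and fields that are independent i.i.d. families, with at least one of the two laws continuous. Then $N_x^*$ has finite moments of every order. Almost surely, simultaneously for **all** initial states, zero-temperature Glauber dynamics flips each $x$ at most $N_x^*$ times and converges to an absorbing state.

**(b)** For $R$-dependent disorder on $\mathbb Z^d$ with $\pi(\varepsilon,1/\varepsilon)=O(\varepsilon^\alpha)$ for some $\alpha>0$, there is $c>0$ such that
$$\mathbb P(N_x^*\ge n)\le e^{-c(\ln n)^2}\qquad\text{for large }n.$$
This includes the Gaussian spin glass.

**(c)** For $d\ge2$, the order $(\ln n)^2$ is optimal in the class of models in (b).

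Part (a) makes no moment assumption on the disorder. The fixation statement of [DN, Theorem 1] covers almost every initial state under a translation-invariant law.

**Scope.** I do not determine the critical rate within $[\lambda_*,\ln q]$ for fixed $q$ and $d$. The descents in Theorem 4 are scheduled processes, as the hypotheses of [DN] allow, and are not Glauber dynamics. In infinite range there need not be a smallest positive drop, and Corollary 3 does not assert that the number of flips is finite.

## 2. Two lemmas

The first lemma is the gap-truncation device of [DN].

**Lemma A.** Let $U$ be a function on a finite set $\Omega$, and let $a>0$ and $b\ge0$. There is a function $\tilde U$ with
$$\operatorname{osc}\tilde U\le\min\{\operatorname{osc}U,(a+b)|\Omega|\}$$
and the following property. Let $u$ and $\tilde u$ be the drops of $U$ and $\tilde U$ in a transition between two points of $\Omega$. If $|v|\le b$ and $u+v\ge0$, then
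$$\tilde u+v\ge\min(u+v,a).$$

*Proof.* Let $u_1<u_2<\cdots$ be the values of $U$. Where $U=u_i$, set
$$\tilde U=\sum_{j<i}\min(u_{j+1}-u_j,\,a+b).$$
The oscillation bound is immediate. The hypotheses give $u\ge-b$. If $u\le a+b$, none of the gaps crossed was truncated, so $\tilde u=u$. If $u>a+b$, then $\tilde u\ge a+b$, so $\tilde u+v\ge a$. ∎

In [DN] the truncation is applied to $\sum_{y\in C}V_y$, which also depends on spins outside $C$. We first split off that dependence.

**Lemma B.** Let $H$ be a nearest-neighbour Hamiltonian on a graph with degrees at most $\Delta$, and suppose the $K$-strong clusters are finite. For each cluster $C$ one can write
$$\sum_{y\in C}V_y=U_C+\sum_{y\in C}\Psi_y,$$
where $U_C$ depends only on spins in $C$, $\Psi_y$ depends only on spins in $\operatorname{St}(y)$, and $|\Psi_y|\le\Delta K$. Consequently, for every $x$,
$$\sum_{y\in\operatorname{St}(x)}\operatorname{osc}\Psi_y\le b:=2\Delta(\Delta+1)K .$$

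*Proof.* Let $\sigma^C$ equal $\sigma$ on $C$ and $0$ elsewhere. Put $U_C(\sigma)=\sum_{y\in C}V_y(\sigma^C)$, and put $\Psi_y(\sigma)=V_y(\sigma)-V_y(\sigma^C)$ for $y\in C$. Reset the neighbours of $y$ outside $C$ to $0$ one at a time. Each reset changes $V_y$ by at most $K$, because the corresponding edge is not strong. ∎

## 3. Invariant dynamics

We use the mass-transport identity
$$\mathbb E\sum_yf(0,y)=\mathbb E\sum_xf(x,0).$$
It holds for a random $f$ whose law is invariant under simultaneous translation of both arguments, provided $f\ge0$ or $\mathbb E\sum_y|f(0,y)|<\infty$. Indeed, $\mathbb Ef(0,y)=\mathbb Ef(-y,0)$.

**Proof of Theorem 2.** Apply Lemma A to each $U_C$, with $a=1$ and $b=b_C$. Fix $t$. Let $X_x$ be the sum of $\min(D,1)$ over the flips at $x$ in $(0,t]$. Let $F(x,A)$ be the total drop of $\Phi_A$ over those flips, and put $W_x=\sum_{A\ni x}F(x,A)$. Then
$$\mathbb E\sum_{A\ni0}|F(0,A)|\le\mathbb E[b_0N_0(t)]<\infty. \tag{5}$$

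Sum the inequality of Lemma A over all flips in $C$ up to time $t$. Only these flips change $\tilde U_C$, so its drops telescope. Hence
$$\sum_{x\in C}X_x\le\operatorname{osc}\tilde U_C+\sum_{x\in C}W_x .$$
Take $C=C_0$, divide by $|C_0|$ and take expectations. Apply mass transport to $f(x,y)=Y_x\mathbf 1\{y\in C_x\}/|C_x|$, with $Y=X$ and with $Y=W$. This gives
$$\mathbb EX_0\le\mathbb E\frac{\operatorname{osc}\tilde U_{C_0}}{|C_0|}+\mathbb EW_0 .$$

Next apply mass transport to $f(x,y)=\sum_{A\ni x,y}F(x,A)/|A|$. All sums converge absolutely, by (5) and the same identity for $|F|$. We obtain
$$\mathbb EW_0=\mathbb E\sum_{A\ni0}\frac1{|A|}\sum_{x\in A}F(x,A)=\mathbb E\sum_{A\ni0}\frac{\Phi_A(S^0)-\Phi_A(S^t)}{|A|}.$$
This is at most the last term of (3). Now use the oscillation bound of Lemma A and let $t\to\infty$. ∎

**Proof of Theorem 1.** Lemma B puts $H$ in the form (2), with $\Phi_{\operatorname{St}(y)}=\Psi_y$ and with $b_x$ bounded by a constant. So Theorem 2 applies and the right side of (3) is finite. Given $H$, a flip at a fixed site has only finitely many possible drops, so the positive ones have a positive minimum. Hence the number of lowering flips at that site is finite. ∎

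**Proof of Corollary 3.** By the three-series theorem, $\sum_y\mathbb E\min(|J_{0y}|,1)<\infty$. We can therefore choose $K$ with
$$\mu:=\sum_y\mathbb P(|J_{0y}|>K)\le\tfrac15,\qquad \beta:=\sum_y\mathbb E\big[|J_{0y}|;\,|J_{0y}|\le K\big]<\infty .$$
Call a pair strong if $|J_{xy}|>K$, and let $\mathcal C$ be the partition into strong clusters.

By independence, $|C_0|$ is stochastically dominated by the size of a Galton–Watson tree whose offspring generating function is at most $e^{\mu(z-1)}$ for $z\ge1$. Let $T_n$ be the size of that tree through generation $n$, and put $g_n=\mathbb E2^{T_n}$. Then $g_0=2$ and $g_{n+1}\le2e^{\mu(g_n-1)}$. Since $2e^{3/5}<4$, induction gives $g_n\le4$. Hence $\mathbb E2^{|C_0|}\le4$.

Put the fields and strong pairs of $C$ into $U_C$, and put all other pairs into $\Phi$. Then $\mathbb Eb_0=2\beta$, so $\mathbb E[b_0N_0(t)]<\infty$. Given the set of strong pairs, each $b_x$ has conditional mean at most $2\beta/(1-\mu)\le3\beta$. Since $b_C\le\sum_{x\in C}b_x$, the right side of (3) is at most $4(1+3\beta)+\beta$.

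Thus $\sum\min(D,1)<\infty$ almost surely at each site, which implies $\sum D<\infty$. ∎

## 4. All initial states

As in [M, GH, TT], we use an energy with exponentially decaying weights. Here the weights decay in a first-passage distance in which edges at bad sites are free. Lemma A then controls the large couplings.

Fix a root $o$ and put $\delta=\varepsilon/(4\Delta K)\le1/8$. Let $\rho(y)$ be the minimum, over paths from $o$ to $y$, of the number of edges with both endpoints good. Put
$$w(y)=e^{-\delta\rho(y)}.$$
Let $\Gamma_y$ consist of $y$ and all sites reachable from $y$ by steps of length at most $2$ that land on bad sites. Then $C_y^K\subset\Gamma_y$. Put
$$Z_y=q^{(\Delta^2+1)|\Gamma_y|}.$$

**Lemma C.** For every realization of the disorder,
$$N_o^*\le9(\Delta+1)^2\,\frac K\varepsilon\,Z_o\sum_yw(y)Z_y. \tag{6}$$

*Proof.* We may assume the right side is finite. Then all clusters are finite.

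*Step 1: a weighted energy.* Take $U_C$, $\Psi_y$ and $b$ from Lemma B. Take $\tilde U_C$ from Lemma A with $a=\varepsilon$, and put $\tilde H_C=\tilde U_C+\sum_{y\in C}\Psi_y$. Then
$$\operatorname{osc}\tilde H_C\le(b+\varepsilon)q^{|C|}+2\Delta K|C|\le2(\Delta+1)^2Kq^{|C|}.$$
The weight $w$ is constant on each cluster, because strong edges have bad endpoints. Define
$$L=\sum_Cw(C)\,(\tilde H_C-\min\tilde H_C).$$
It satisfies
$$0\le L\le\bar L:=2(\Delta+1)^2K\sum_yw(y)Z_y .$$

*Step 2: $L$ does not increase.* Consider an admissible flip at $x$, and let $D_y$ be the drop of $V_y$. By Lemma A, the drop $\tilde D$ of $\sum_C\tilde H_C$ is at least $\min(D,\varepsilon)$. If $x\notin C$, neither $U_C$ nor $\tilde U_C$ changes, so the drop of $\tilde H_C$ is $\sum_{y\in C,\,y\sim x}D_y$. Hence the drop of $L$ equals
$$w(x)\tilde D+\sum_{y\sim x}\big(w(y)-w(x)\big)D_y. \tag{7}$$

If $x$ is bad, then $w(y)=w(x)$ for all $y\sim x$. If the flip is idle, then every $D_y$ is zero. In both cases (7) is nonnegative.

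Otherwise $x$ is good and the flip is non-idle. Then $D\ge\varepsilon$, and for $y\sim x$ we have $|D_y|\le K$ and $|w(y)-w(x)|\le2\delta w(x)$. So (7) is at least
$$w(x)(\varepsilon-2\delta\Delta K)=w(x)\varepsilon/2.$$

Now fix a finite admissible sequence. Let $\nu$ be the number of its non-idle flips at good sites with $\rho\le1$. Such sites have $w\ge1/2$, so
$$\nu\le4\bar L/\varepsilon .$$

*Step 3: flips at the root.* If $o$ is good, it has at most $\nu$ lowering flips.

Suppose $o$ is bad. Then all sites of $\Gamma_o$ are bad, and $\rho=0$ on $\Gamma_o$. Consider
$$F=\sum_{y:\ \operatorname{dist}(y,\Gamma_o)\le1}V_y .$$
This function depends only on spins within distance $2$ of $\Gamma_o$, so it takes at most $Z_o$ values. At a flip in $\Gamma_o$, its drop is $D$.

Any other flip that changes $F$ is non-idle and occurs outside $\Gamma_o$ but within distance $2$ of it. Its site is therefore good and has $\rho\le1$. There are at most $\nu$ such flips. They cut the sequence into at most $\nu+1$ pieces on which $F$ is nonincreasing. Each piece contains fewer than $Z_o$ lowering flips at $o$.

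In both cases $o$ has at most $Z_o(1+4\bar L/\varepsilon)$ lowering flips. Since $w(o)=1$ and $K\ge\varepsilon$, this gives (6). ∎

**Proof of Theorem 5.** Whether $x$ is bad is determined by the $V_y$ with $y\in\operatorname{St}(x)$. A finite set $Y$ contains at least $|Y|/\Delta^{R+3}$ sites at mutual distance greater than $R+2$. Hence
$$\mathbb P(\text{all sites of $Y$ are bad})\le p^{|Y|},\qquad p:=\pi(\varepsilon,K)^{1/\Delta^{R+3}}.$$
Put $s=3m$ and $z=q^{\Delta^2+1}$. If $\kappa$ is large enough in terms of $q,\Delta,R$, the hypothesis gives
$$4\Delta p^{1/4}\le2^{-s},\qquad \Delta^4z^sp\le\tfrac12 .$$

*Moments of $Z_y$.* Join two sites when their distance is $1$ or $2$. The resulting graph has degrees at most $\Delta^2$. A connected set of $n+1$ sites containing $y$ is the range of a $2n$-step walk from $y$, so there are at most $\Delta^{4n}$ such sets. Therefore $\mathbb P(|\Gamma_y|\ge n+1)\le(\Delta^4p)^n$, and
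$$\mathbb EZ_y^s\le z^s\sum_{n\ge0}(\Delta^4z^sp)^n\le2z^s.$$
So $\|Z_y\|_s\le2z$.

*Moments of $w(y)$.* Let $r=\operatorname{dist}(o,y)\ge1$, and suppose $\rho(y)<r/2$. Take a self-avoiding path attaining $\rho(y)$. More than half of its first $r$ edges have a bad endpoint. Hence at least $r/4$ of its first $r+1$ sites are bad. A union bound gives
$$\mathbb P(\rho(y)<r/2)\le\Delta^r2^{r+1}p^{r/4}\le2^{-sr}.$$
Therefore $\|w(y)\|_s\le e^{-\delta r/2}+2^{-r}\le2e^{-\delta r/2}$. The last bound also holds for $r=0$.

Minkowski's and Hölder's inequalities applied to (6) now give
$$\|N_o^*\|_m\le72(\Delta+1)^2z^2\,\frac K\varepsilon\sum_ye^{-\delta\operatorname{dist}(o,y)/2}.$$
This is (4), after enlarging $\kappa$. ∎

**Proof of Corollary 6(a).** The disorder is $1$-dependent. The possible drops at $x$ are the finitely many numbers $2(\pm h_x+\sum_{y\sim x}\pm J_{xy})$, and almost surely none is zero. So every admissible flip is lowering. The probability that $x$ is bad depends only on its degree. Hence $\pi(\varepsilon,K)\to0$ as $\varepsilon\to0$ and $K\to\infty$. Theorem 5 thus applies for every $m$, and the sum in (4) is finite by subexponential growth.

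To pass to continuous time we use Harris's argument [H]. Drive the dynamics by independent rate-one Poisson clocks. Consider chains of rings, increasing in time, in which successive sites are at distance at most $2$ and the last ring is at $x$ by time $t$. The expected number of such chains with $n$ rings is at most $((\Delta^2+1)t)^n/n!$. So almost surely, for all $x$ and $t$, only finitely many rings lie on such chains.

The drop of a flip depends only on spins within distance $2$. Performing just the flips at these rings, in time order and from the same initial state, therefore reproduces their drops. This is a finite admissible sequence containing all flips at $x$ up to time $t$. Thus $N_x(t)\le N_x^*$.

The exceptional null set depends only on the clocks and the disorder, and not on the initial state. The limit is absorbing because every clock rings at arbitrarily late times. ∎

**Proof of Corollary 6(b).** On $\mathbb Z^d$, the right side of (4) is $O((K/\varepsilon)^{d+1})$. Take $\varepsilon=1/K=e^{-c_1m}$ with $c_1$ large. This gives $\|N_x^*\|_m\le e^{c_2m}$ for all $m\ge1$. Markov's inequality with $m=\ln n/(2c_2)$ yields the bound $e^{-(\ln n)^2/(4c_2)}$. ∎

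Part (c) is proved at the end of the next section.

**Remarks.** Theorem 5 also covers Potts models with i.i.d. continuous couplings, since almost surely all their zero-energy flips are idle. Some restriction on ties is necessary. In the homogeneous ferromagnetic chain $N_0^*=\infty$, because domain walls can be brought to the origin in pairs and annihilated there.

## 5. Sharpness

We build finite clusters that supply a unit of energy exponentially many times. We then deliver this energy to other sites through bounded interactions.

### A counter

Exponentially long improving sequences, built from chains with geometrically increasing weights, are familiar in local search; see [KCJ]. We chain Gray codes so as to lose little in the exponent.

**Lemma D.** Let $B_1,\dots,B_k$ be disjoint sets of $n$ sites each, and let $z_i\in B_i$. There is a function $U=\sum_{i=1}^kU_i$ with the following properties.

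1. $U_i$ depends only on spins in $B_i\cup\{z_{i+1}\}$ for $i<k$, and $U_k$ only on spins in $B_k$. Also $|U_i|\le q^n(2q^n)^k$.
2. There is a sequence of flips, starting from the all-zero state, in which every drop of $U$ is at least $1$. In it the site $z_1$ flips $((q-1)q^{n-1})^k$ times, changing parity each time.

*Proof.* List $Q^{B_i}$ in reflected Gray code order, starting from zero and with $z_i$ as the fastest digit. Consecutive words differ by $\pm1$ in one digit. Along the list, $z_i$ changes $r=(q-1)q^{n-1}$ times. Let $\operatorname{rk}_i\in\{0,\dots,q^n-1\}$ denote position in the list. With $a_i=(2q^n)^i$, set
$$U_i=a_i(-1)^{\sigma(z_{i+1})}\operatorname{rk}_i\quad(i<k),\qquad U_k=-a_k\operatorname{rk}_k .$$

Define *sweep $i$* recursively. It starts with block $i$ at the end of its list that maximizes $U_i$, and with each block $j<i$ at the end that minimizes $U_j$. It moves block $i$ along its list to the other end. If $i>1$, each flip of $z_i$ reverses the sign in $U_{i-1}$, and we immediately perform sweep $i-1$. By induction, sweep $i$ ends with all blocks $j\le i$ at their minimizing ends, and it flips $z_1$ exactly $r^i$ times.

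Sweep $k$ can start from the all-zero state. A flip in block $i$ lowers $U_i$ by $a_i$. The only other term it can affect is $U_{i-1}$, which rises by at most $2a_{i-1}(q^n-1)\le a_i-1$. ∎

### Delivering the energy

Let $d\ge2$. A *battery* with parameters $(\ell,M)$ consists of:

- a set $B\subset[-\ell,\ell]\times\{-1,0,1\}^{d-1}$ containing the *terminal* $e_2$;
- a function $U$ of the spins in $B$;
- a *program*, meaning a sequence of flips in $B$ from the all-zero state, each with $U$-drop at least $1$, in which the terminal flips $M$ times and changes parity each time.

Suppose we are given batteries $B^k$ with parameters $(\ell_k,M_k)$, where $\ell_k\ge1$ is nondecreasing. Suppose also that $p_k=\lfloor M_k/2\rfloor$ satisfies
$$\sum_k\ell_k/p_k<\infty. \tag{8}$$
After discarding finitely many $k$, we have $p_k>2\ell_k$.

*The Hamiltonian.* Work first in the tube $\mathbb Z\times\{-1,0,1,2\}^{d-1}$. Let $\xi_k$ be independent and uniform on $\{0,\dots,p_k-1\}$. The *copies of level $k$* are the sets $B^k+ue_1$ with $u\in\xi_k+p_k\mathbb Z$. *Keep* a copy if it meets no copy of a higher level. The kept copies are disjoint.

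The *wire* consists of the sites $y_j=je_1+2e_2$. Define $\eta_j\in\{0,1\}$ by
$$\eta_j\equiv\sigma(y_j)+\sigma(y_{j+1})+\sigma(y_j-e_2)\,\mathbf 1\{y_j-e_2\text{ is the terminal of a kept copy}\}\pmod 2 .$$
The energy is $\sum_j\eta_j$ plus the energies $U$ of the kept copies.

Say that there is a *wall* at $j$ if $\eta_j=1$. Toggling $y_j$ between $0$ and $1$ toggles $\eta_{j-1}$ and $\eta_j$. If exactly one of these is a wall, the wall moves and the drop is $0$. If both are walls, they annihilate and the drop is $2$.

*The dynamics.* Start from the all-zero state. A kept copy at position $u$ *emits* by running its program through the next terminal flip. This toggles $\eta_u$. All these flips are admissible, since $U$ falls by at least $1$ while $\eta_u$ rises by at most $1$.

During the time interval $(k,k+1)$, each kept copy $B^k+ue_1$ does the following for $j=u+1,\dots,u+p_k-1$ in turn:

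1. Emit a wall and move it to $j$.
2. Emit another wall and move it to $j-1$.
3. Toggle $y_j$, which annihilates both walls with drop $2$.

This uses fewer than $M_k$ emissions and leaves no wall behind. It affects only $\eta_u,\dots,\eta_{u+p_k-1}$, so different copies of level $k$ do not interfere. Each copy performs its finite list of flips at the order statistics of independent uniform times in $(k,k+1)$.

Finally, tile $\mathbb Z^d$ with independent tubes, and shift by a uniform element of $\{0\}\times\{0,1,2,3\}^{d-1}$. The result is an invariant descent in which $N_0(t)$ is bounded by a constant depending only on $t$. Moreover,
$$\mathbb P(0\text{ lies in a copy of level }k)\le|B^k|/p_k. \tag{9}$$

*Every wire site has infinitely many flips of drop $2$.* The site $y_j$ misses such a flip at level $k$ only if $j\equiv\xi_k\pmod{p_k}$, or if the copy responsible for it is not kept. The probability of this is at most
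$$\frac1{p_k}+\sum_{l>k}\frac{4\ell_l+1}{p_l},$$
which tends to zero by (8). So almost surely $y_j$ has such a flip for infinitely many $k$. The wire sites have density $4^{1-d}$.

### Proof of Theorem 4

**(a)** For $1\le i\le k$, put $c_i=2(i-1)e_1$ and
$$B_i=\operatorname{St}(c_i)\setminus\{c_i+e_1\},\qquad z_1=e_2,\qquad z_i=c_i-e_1\quad(i\ge2).$$
These blocks are disjoint and have $2d$ sites each. Lemma D gives a battery $B^k=\bigcup_iB_i$ with
$$|B^k|=2dk,\qquad \ell_k=2k,\qquad M_k=\big((q-1)q^{2d-1}\big)^k=e^{2dk\lambda_*}.$$
Condition (8) holds.

Each $U_i$ depends only on spins in $\operatorname{St}(c_i)$, and $\eta_j$ depends only on spins in $\operatorname{St}(y_j)$. So the Hamiltonian is nearest-neighbour: take $V_{c_i}=U_i$ in each kept copy, $V_{y_j}=\eta_j$, and all other $V_y=0$. For $K\ge1$, every strong edge lies within one kept copy. By (9), for $n\ge1$,
$$\mathbb P(|C_0^K|>n)\le\sum_{k>n/(2d)}\frac{2dk}{p_k}=O(ne^{-\lambda_*n}).$$

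**(b)** Choose increasing integers $n_k\ge3$ with $\sum_kn_kf(n_k)q^{-n_k}<\infty$. Apply Lemma D to the single block $B^k=\{e_2+je_1:0\le j<n_k\}$, with $z_1=e_2$. This gives $\ell_k=n_k$ and $p_k\ge q^{n_k}/8$, so (8) holds.

Let $\mathcal C$ consist of the kept copies and the remaining singletons. Let $\Phi$ consist of the terms $\eta_j$. Then $b_x\le2$, and (9) gives
$$\mathbb Ef(|C_0|)\le f(1)+8\sum_kn_kf(n_k)q^{-n_k}<\infty.\qquad∎$$

### Proof of Corollary 6(c)

Let all values $V_y(\tau)$, for $y\in\mathbb Z^d$ and $\tau\in Q^{\operatorname{St}(y)}$, be independent standard Gaussians. Then $\pi(\varepsilon,1/\varepsilon)=O(\varepsilon)$.

Take the battery $B^k$ from (a), and put $T=q^{2d}(2q^{2d})^k$. Define target functions $V'_{c_i}=U_i/T$, and $V'_y=0$ for other $y$. All target values lie in $[-1,1]$. Consider the event that
$$\max|V_y-V'_y|\le\frac1{(4d+3)T}\quad\text{whenever }\operatorname{dist}(y,B^k)\le1 .$$
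It constrains $O(k)$ independent Gaussians to intervals of length $e^{-O(k)}$ in a bounded range. So its probability is at least $e^{-O(k^2)}$.

On this event every flip of the program has drop at least
$$\frac1T-\frac{2(2d+1)}{(4d+3)T}>0.$$
By translation invariance, $\mathbb P(N_0^*\ge e^{2dk\lambda_*})\ge e^{-O(k^2)}$ for all $k$. Hence $\mathbb P(N_0^*\ge n)\ge e^{-O((\ln n)^2)}$. ∎

## 6. Two hypotheses that cannot be dropped

**Proposition 7.** Let $d\ge2$.

**(a)** There are translation-invariant couplings $J_{xy}\ge0$ for which zero-temperature Glauber dynamics, started from i.i.d. fair spins, has infinitely many lowering flips at every site.

**(b)** There is an invariant descent for a nearest-neighbour Hamiltonian with $0\le V_y\le1$ in which a positive density of sites have infinitely many lowering flips.

Part (a) shows that some hypothesis on the disorder is needed even for Glauber dynamics. The example in (b) satisfies all the listed hypotheses of [DN, Theorem 2]. By Theorem 1, it has $\mathbb EN_0(t)=\infty$ for some $t$.

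*Proof.* The uniform spanning tree of $\mathbb Z^2$ is translation invariant and almost surely has one end [P]. Independent copies in parallel planes give an invariant spanning forest of $\mathbb Z^d$. In this forest every vertex $v$ has a unique infinite ray $v=v_0,v_1,v_2,\dots$, and it has finitely many descendants. We count $v$ as its own descendant.

**(a)** Let $J_{vv_1}$ be the number of descendants of $v$. Set all other couplings and all fields to zero. The coupling of $v$ to its parent exceeds the sum of its other couplings by $1$. So at each ring $v$ copies its parent, and every flip is lowering.

Tracing the copies backwards gives $S_v^t=S^0_{v_{n(t)}}$. Here $n(t)$ is Poisson with mean $t$ and is determined by the clocks and the forest. Almost surely $n(t)$ is unbounded along integer times. So $S_v^t$ reads infinitely many independent fair signs, and it takes both values at arbitrarily late times.

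**(b)** Place the forest on $2\mathbb Z^d$, and identify each of its edges with the site at its midpoint. For $v\in2\mathbb Z^d$, let $V_v\in\{0,1\}$ be the parity of the sum of the $2d$ neighbouring spins. Let all other $V_y$ be zero. Say that $v$ is *occupied* if $V_v=1$. Toggling an edge toggles the occupation of both its endpoints.

Start from the all-zero state, and do the following independently in each interval $(k,k+1)$. Choose i.i.d. times $\tau_v$, uniform in $(k,k+\frac12)$. Let $g(u)>0$ be the minimum of $\frac12$ and all gaps $|\tau_v-\tau_{v'}|$ between distinct descendants of $u$. Put $\delta_{v,n}=2^{-n}g(v_{n+2})$. This decreases strictly to zero as $n\to\infty$.

The *job of $v$* consists of steps indexed by $n\ge0$. Step $n$ takes place in $(\tau_v+\delta_{v,n+1},\tau_v+\delta_{v,n})$, so larger indices come earlier. It toggles $v_nv_{n+1}$ and then $v_{n+1}v_{n+2}$. Step $0$ ends with one more toggle of $v_0v_1$. The flips in each step occur at order statistics of independent uniform times.

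Consider this job alone. Step $n$ moves an occupied pair from $(v_{n+1},v_{n+2})$ to $(v_n,v_{n+1})$ by two flips of drop $0$. The last toggle annihilates the pair, with drop $2$. Afterwards no vertex is occupied.

The job of $v$ affects a vertex $u$ only if $v$ is a descendant of $u$, and only during $(\tau_v,\tau_v+g(u))$. For fixed $u$, these intervals are disjoint and finite in number. Hence the jobs do not interfere, and every site flips finitely often in $(k,k+1)$. Every forest edge has a lowering flip in every such interval.

A uniform shift by an element of $\{0,1\}^d$ makes the process translation invariant. ∎
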